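# The tree property at $\aleph_{\omega+2}$ and $\aleph_{\omega_1+2}$ with infinite gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a strong cardinal $\kappa$ and a weakly compact cardinal above it, Golshani and Poveda forced the tree property at $\kappa^{++}$, with $\kappa$ a strong limit of prescribed cofinality $\delta$ and $2^\kappa$ large. We weaken their hypothesis, and we bring $\kappa$ down to the least singular cardinal of cofinality $\delta$, with any successor gap from $2$ up to but excluding $\delta^+$. For $\delta=\omega$ this answers a question of Friedman, Honzik and Stejskalová. For $\delta>\omega_1$ our hypothesis is optimal whenever $2^\kappa$ is regular and not the successor of a cardinal of cofinality at most $\kappa$. In those cases this answers the question of Golshani and Poveda on the exact consistency strength.

## 1. Introduction

$\mathrm{TP}(\lambda)$ says that every tree of height $\lambda$ with levels of size $<\lambda$ has a cofinal branch.

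### Previous results

Cummings and Foreman [CF] obtained $\mathrm{TP}(\kappa^{++})$ for a strong limit $\kappa$ of cofinality $\omega$. Friedman, Honzik and Stejskalová [FHS1] made $2^\kappa$ arbitrarily large, and Golshani and Mohammadpour [GoM] treated uncountable cofinalities.

Golshani and Poveda [GP] combined the two. They assume that GCH holds at and above $\kappa$, that $\kappa$ is strong, and that $\lambda>\kappa$ is weakly compact. For any regular $\delta<\kappa$ and any cardinal $\Theta\ge\lambda$ with $\operatorname{cf}\Theta>\kappa$, they force that $\kappa$ is a strong limit of cofinality $\delta$, $2^\kappa=\Theta$, and $\mathrm{TP}(\kappa^{++})$. They ask for the exact consistency strength of this conclusion.

Later, Honzik and Stejskalová [HS] obtained such models from an indestructibility theorem, and Poveda [Po] added $\mathrm{TP}(\kappa^+)$ using supercompact cardinals. In all these models with an arbitrary gap, $\kappa$ stays large.

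For small $\kappa$, the known results have finite gaps.

* Friedman and Halilović [FH], improving a result of Foreman, obtained $\mathrm{TP}(\aleph_{\omega+2})$ with $\aleph_\omega$ strong limit. Gitik found the optimal hypothesis for this (see the accounts in [GP, Go]).
* Friedman, Honzik and Stejskalová [FHS2] added $2^{\aleph_\omega}=\aleph_{\omega+n}$ for any finite $n\geq2$. They asked whether a countably infinite gap is possible.
* Golshani [Go], with $\lambda$ measurable, obtained any fixed finite gap at all singular cardinals, including $\aleph_{\omega_1}$.

### New results

Let $\mathrm{Ext}(\kappa,\Theta,\delta)$ be the following statement. There are $h:\kappa\to\kappa$ and $(\kappa,\Theta+1)$-extenders $E_i$ ($i<\delta$), with ultrapower maps $j_i:V\to M_i$, such that for each $i$:

* $M_i$ contains $\langle E_k:k<i\rangle$ and a bijection from $\Theta$ onto $H(\Theta)$;
* $j_i(h)(\kappa)\ge\Theta$.

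This is a form of "$o(\kappa)\ge\Theta+\delta$". It follows from the hypotheses of [GP] (Lemma 7.1).

**Theorem A.** Assume GCH at and above $\kappa$. Let $\delta<\kappa<\lambda\le\Theta$ be infinite cardinals with $\delta$ regular, $\lambda$ weakly compact and $\operatorname{cf}\Theta>\kappa$. Assume $\mathrm{Ext}(\kappa,\Theta,\delta)$. Then there is a generic extension, with no new subsets of $\delta$, in which:

1. $\kappa$ is a strong limit cardinal of cofinality $\delta$;
2. $\kappa^+$ and all cardinals $\ge\lambda$ are preserved, and $\lambda=\kappa^{++}$;
3. $2^\kappa=\Theta$;
4. $\mathrm{TP}(\kappa^{++})$ holds;
5. if $\Theta<\lambda^{+\delta^+}$, then $\kappa=\delta^{+\delta}$, the least singular cardinal of cofinality $\delta$.

Taking $\Theta=\lambda^{+\beta}$ with $2+\beta=\alpha+1$ gives the following.

**Corollary B.** Assume the hypotheses of [GP], with $\delta<\aleph_\delta$. For every $\alpha$ with $1\le\alpha<\delta^+$ there is a generic extension, with no new subsets of $\delta$, in which
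$$\aleph_\delta\text{ is strong limit},\qquad 2^{\aleph_\delta}=\aleph_{\delta+\alpha+1},\qquad \mathrm{TP}(\aleph_{\delta+2}).$$

No other value of $2^{\aleph_\delta}$ is available at this consistency strength. The theorems of Specker and König exclude the other values up to $\aleph_{\delta^+}$. Larger values yield inner models with Woodin cardinals [GSS, Theorem 1.1].

Theorem A has a converse.

**Theorem C.** Suppose there is no sharp for an inner model with a strong cardinal. Let $\kappa$ be a singular strong limit cardinal of cofinality $\delta>\omega_1$, and suppose $\mathrm{TP}(\lambda)$ holds for $\lambda=\kappa^{++}$. Suppose $\Theta=2^\kappa$ is regular and is not the successor of a cardinal of cofinality $\le\kappa$. Then the hypotheses of Theorem A hold in the core model $K$, for the same $\delta,\kappa,\lambda,\Theta$.

We do not determine the exact strength for $\delta\le\omega_1$ or for the remaining values of $\Theta$. Our construction collapses cardinals below $\kappa$, as clause 5 requires.

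The tree property comes from a new preservation theorem. With $\kappa<\lambda$ fixed, call a forcing *locally centered* if every set of at most $\lambda$ conditions is a union of $\kappa$ centered sets. A set is centered if each of its finite subsets has a lower bound in the forcing. Such a forcing is $\kappa^+$-cc.

**Theorem D.** Let $\kappa^{<\kappa}=\kappa$, let $\lambda>\kappa$ be weakly compact, and let $\Theta\geq\lambda$. After the Mitchell forcing $\mathbb M_\lambda$, or after the product $\mathbb M_\lambda\times\mathbb T_\Theta$ of §2, every locally centered forcing forces $\mathrm{TP}(\lambda)$.

The theorem of [HS] covers $\kappa^+$-cc forcings that lie in the Cohen submodel of the Mitchell model. Theorem D has no such restriction, which lets us use collapses. Centered forcings were treated for weak Kurepa trees in [HLS], where it is noted that the method does not seem to extend to the tree property.

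**Sources of the methods.** Turning a name for a tree into a system of relations goes back to Magidor and Shelah [MS]. Section 3 adapts Woodin's lifting and surgery argument (see [Cu]) and uses Hamkins's lottery sums. The forcing of §5 descends from those of Magidor [Ma], Radin [Ra], and Foreman and Woodin [FW]. The idea of letting successive collapses spare a growing set of cardinals comes from Magidor [Ma] and Shelah [Sh]. The lower bound on $o(\kappa)$ in Theorem C is due to Gitik and Mitchell [GM].

### Conventions and standard facts

Forcings are preorders. "$\mu$-closed" and "$\mu$-distributive" refer to fewer than $\mu$ conditions or dense open sets. A subset of an ordinal $\xi$ is *fresh* over a model if it is not in the model but its intersection with each $\zeta<\xi$ is. Below, $\mu$ is regular and uncountable.

* **(F1)** (Easton) A $\mu$-closed forcing is $\mu$-distributive after any $\mu$-cc forcing.
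* **(F2)** ([Mi, Un]) If $\mathbb P\times\mathbb P$ is $\mu$-cc and $\operatorname{cf}\xi\ge\mu$, then $\mathbb P$ adds no fresh subset of $\xi$.
* **(F3)** ([Ha]) If $\mathbb P$ is nontrivial of size $\le\kappa$, $\dot{\mathbb Q}$ is forced to be $\kappa^+$-closed, and $\operatorname{cf}\xi>\kappa$, then $\mathbb P*\dot{\mathbb Q}$ adds no fresh subset of $\xi$.
* **(F4)** (Kurepa; [Ka, 7.9]) A tree of height $\kappa^{++}$ with levels of size $\le\kappa$ has a cofinal branch.
* **(F5)** ([EK]) If $\kappa^{<\kappa}=\kappa$, then $\mathrm{Add}(\kappa,2^\kappa)$ is a union of $\kappa$ centered sets.

## 2. Proof of Theorem D

Let $\mathbb A_X$ consist of the partial functions $X\times\kappa\to2$ of size $<\kappa$.

A condition in $\mathbb M_\xi$ is a pair $(a,m)$. Here $a\in\mathbb A_\xi$, the domain of $m$ is a set of at most $\kappa$ *successor* ordinals below $\xi$, and $m(\zeta)$ is a nice $\mathbb A_\zeta$-name for a condition in $\mathrm{Add}(\kappa^+,1)$. We put $(a',m')\le(a,m)$ if $a'\le a$, $\operatorname{dom}m'\supseteq\operatorname{dom}m$, and $a'{\restriction}\zeta\Vdash m'(\zeta)\le m(\zeta)$ for all $\zeta\in\operatorname{dom}m$.

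We use the standard analysis of this forcing [Mi, Ab]:

* $\mathbb M_\xi$ is $\kappa$-closed, and is a projection of the product of $\mathbb A_\xi$ with a $\kappa^+$-closed forcing.
* For inaccessible $\xi>\kappa$, it is $\xi$-Knaster and forces $2^\kappa=\kappa^{++}=\xi$.
* After forcing with $\mathbb M_\eta$, where $\eta<\xi$, the quotient $\mathbb M_\xi/\mathbb M_\eta$ is a projection of the product of $\mathbb A_{[\eta,\xi)}$ with a $\kappa^+$-closed forcing.

Let $\mathbb T_X$ consist of all $f:\kappa\to\mathbb A_X$, where $f'\le f$ if $f'(\nu)\le f(\nu)$ for all sufficiently large $\nu$. For $Y\subseteq X$ we have $\mathbb T_X\cong\mathbb T_Y\times\mathbb T_{X\setminus Y}$. By the $\Delta$-system lemma, $\mathbb T_X$ is $\xi$-Knaster for every inaccessible $\xi>\kappa$.

It is also $\kappa^+$-closed. Given a decreasing sequence $\langle f_\alpha\rangle$ of length $\le\kappa$, choose increasing $\nu_\alpha<\kappa$ such that $\langle f_\beta(\nu):\beta\le\alpha\rangle$ decreases for all $\nu\ge\nu_\alpha$. Then $f(\nu)=\bigcup\{f_\alpha(\nu):\nu_\alpha\le\nu\}$ is a lower bound. So (F1) gives:

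> **(∗)** Every $\kappa$-sequence of ordinals added by $\mathbb M_\xi\times\mathbb T_X\times\mathbb A_Y$ is added by its Cohen part $\mathbb A_\xi\times\mathbb A_Y$.

For inaccessible $\xi>\kappa$ this product is $\xi$-Knaster, preserves $\kappa^+$, and makes $\xi=\kappa^{++}$.

**Lemma 2.1.** Let $\xi\in(\kappa,\lambda)$ be inaccessible. Let $W_2$ be an extension by $\mathbb M_\lambda\times\mathbb T_\lambda$, and $W_0$ the induced extension by $\mathbb M_\xi\times\mathbb T_\xi$. Then every subset of $W_0$ of size $\le\kappa$ in $W_2$ is covered by a set of size $\kappa$ in $W_0$. Moreover, no subset of $\xi$ in $W_2$ is fresh over $W_0$.

*Proof.* Let $W_1$ be the intermediate extension by $\mathbb M_\xi\times\mathbb T_\lambda$. By (∗), it has the same $\kappa$-sequences of ordinals as $W_0$. The square of $\mathbb T_{[\xi,\lambda)}$ is $\xi$-cc in $W_0$. So by (F2), no subset of $\xi$ in $W_1$ is fresh over $W_0$.

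Forcing with $\mathbb T_\lambda$ does not change the Mitchell posets, and $\mathbb M_{\xi+1}\cong\mathbb M_\xi\times\mathrm{Add}(\kappa,1)$. Apply the quotient analysis at $\xi+1$, over the $\mathbb T_\lambda$-extension. It shows that $W_2$ is contained in an extension of $W_1$ by
$$\mathrm{Add}(\kappa,1)*(\kappa^+\text{-closed})*\mathbb A_{[\xi+1,\lambda)}.$$
Each step is $\kappa^+$-cc or $\kappa^+$-closed. This gives the covering statement and keeps $\operatorname{cf}\xi>\kappa$. The first two steps together add no fresh subset of $\xi$, by (F3). The last step adds none, by (F2). ∎

Say that $(\alpha,\zeta)\in\lambda\times\kappa^+$ has *level* $\alpha$.

**Lemma 2.2.** In an extension by $\mathbb M_\lambda\times\mathbb T_\Theta$, let $<_\eta$ ($\eta<\kappa$) be relations on $\lambda\times\kappa^+$ such that:

* (a) the $<_\eta$-predecessors of $v$ have lower level than $v$, and there is at most one on each level;
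* (b) if $v<_\eta w$ and $u$ has lower level than $v$, then $u<_\eta w$ if and only if $u<_\eta v$.

Then there are $\alpha_0<\lambda$ and $Z\subseteq\lambda\times\kappa^+$, with at most $\kappa$ elements on each level, such that for every $\beta<\lambda$:

> (†) there is $\gamma\in(\beta,\lambda)$ such that $u\in Z$ whenever $u$ has level in $[\alpha_0,\beta]$ and $u<_\eta(\gamma,0)$ for some $\eta$.

*Proof.* By the $\lambda$-cc, the relations are added by $\mathbb M_\lambda\times\mathbb T_X$ for some $X$ of size $\lambda$. The conclusion is upward absolute, so we may assume $\Theta=\lambda$. Let $s$ be the generic filter, and fix a name for the relations that is a subset of $V_\lambda$.

Let $N$ be the transitive collapse of an elementary submodel of a large $H(\chi)$ that has size $\lambda$, includes $V_\lambda$, and contains $\lambda$ and this name. Weak compactness gives a transitive $N'$ and an elementary $\pi:N\to N'$ with critical point $\lambda$. Force with the quotient $\pi(\mathbb M_\lambda\times\mathbb T_\lambda)/s$ and lift to $\pi:N[s]\to N'[s']$. By elementarity, Lemma 2.1 applies to $N'[s]\subseteq N'[s']$, with $\xi=\lambda$.

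A subset of $\lambda\times\kappa^+$ in $V[s]$ whose levels are bounded in $\lambda$ has a name in $V_\lambda$. So it lies in both $N[s]$ and $N'[s]$, and $\pi$ fixes it.

In $N'[s']$, let $b_\eta$ be the set of $\pi(<_\eta)$-predecessors of $(\lambda,0)$. If $v\in b_\eta$, then by (b) the part of $b_\eta$ below the level of $v$ is $\{u:u<_\eta v\}$, which is in $N'[s]$. Identify $\lambda\times\kappa^+$ with $\lambda$ lexicographically. By Lemma 2.1, each $b_\eta$ that meets unboundedly many levels belongs to $N'[s]$.

These unbounded $b_\eta$ are covered by a family $\mathcal B\in N'[s]$ of at most $\kappa$ subsets of $\lambda\times\kappa^+$. By (a), we may assume that each member of $\mathcal B$ has at most one element on each level. Let $Z=\bigcup\mathcal B\in V[s]$. Since $\operatorname{cf}\lambda>\kappa$ in $N'[s']$, the remaining $b_\eta$ all lie below a single level $\alpha_0<\lambda$.

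Fix $\beta<\lambda$. Statement (†) mentions $Z$ only through its restriction to levels $\le\beta$, which is in $N[s]$ and is fixed by $\pi$. The image of (†) under $\pi$ holds, with witness $\gamma=\lambda$. So (†) holds. ∎

*Proof of Theorem D.* Work in the extension by $\mathbb M_\lambda\times\mathbb T_\Theta$. For $\mathbb M_\lambda$ alone, omit $\mathbb T$ throughout.

Let $\mathbb P$ be locally centered, and let $\dot T$ name a $\lambda$-tree. We may assume that its $\alpha$-th level is a subset of $\{\alpha\}\times\kappa^+$ containing $(\alpha,0)$. There are at most $\lambda$ Boolean values $\|u<_{\dot T}v\|$. So there are proper filters $F_\eta$ ($\eta<\kappa$) on the Boolean completion of $\mathbb P$ such that each nonzero value lies in some $F_\eta$.

Put $u<_\eta v$ if $\|u<_{\dot T}v\|\in F_\eta$. The tree axioms give (a) and (b). Take $\alpha_0$ and $Z$ from Lemma 2.2.

In the $\mathbb P$-extension, let $T'$ be the set of nodes $v$ of level $\ge\alpha_0$ such that every $u\le_Tv$ of level $\ge\alpha_0$ is in $Z$. Given $\beta\ge\alpha_0$, take $\gamma$ from (†). If $u<_T(\gamma,0)$, then $u<_\eta(\gamma,0)$ for some $\eta$. So the predecessor of $(\gamma,0)$ on level $\beta$ is in $T'$.

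Thus $T'$ has height $\lambda=\kappa^{++}$ and levels of size $\le\kappa$. By (F4) it has a cofinal branch, and hence so does $T$. ∎

**Lemma 2.3.** A two-step iteration of locally centered forcings is locally centered.

*Proof.* Given $(p_\alpha,\dot q_\alpha)$ for $\alpha<\lambda$, let $\dot c:\lambda\to\kappa$ name a partition of the $\dot q_\alpha$ into centered sets. Extend $p_\alpha$ to $p'_\alpha$ deciding $\dot c(\alpha)$. Partition the $p'_\alpha$ into $\kappa$ centered sets, and refine this partition according to the decided value. ∎

By (F5), $\mathbb A_\Theta$ is locally centered after $\mathbb M_\lambda\times\mathbb T_\Theta$. This gives the form of Theorem D that we use.

**Corollary 2.4.** After forcing with
$$\mathbb S(\kappa,\lambda,\Theta)=\mathbb M_\lambda\times\mathbb T_\Theta\times\mathbb A_\Theta,$$
every finite iteration of locally centered forcings forces $\mathrm{TP}(\lambda)$.

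## 3. Lifting the embeddings

Assume the hypotheses of Theorem A. Every element of $M_i$ has the form $j_i(f)(x)$ with $\operatorname{dom}f=[\kappa]^{<\omega}$ and $x\in[\Theta+1]^{<\omega}$. Any $\kappa$-sequence of such $x$ is coded in $H(\Theta)\subseteq M_i$. Hence $M_i$ is closed under $\kappa$-sequences.

Let $\mathbb L$ be the following Easton-support iteration of length $\kappa$. At each inaccessible $\nu>\delta$ closed under $h$, use the lottery sum of the trivial forcing and all $\mathbb S(\nu,\alpha,\beta)$ with $\nu<\alpha\le\beta\le h(\nu)$. That is, the generic chooses one of these $\nu$-closed posets and forces with it. All other stages are trivial.

Then $\mathbb L\subseteq V_\kappa$ is $\kappa$-cc and adds no subsets of $\delta$. Let $G$ be $\mathbb L$-generic. In $V[G]$, $\kappa$ is inaccessible, $\lambda$ is weakly compact, and GCH holds at and above $\kappa$.

Let $s$ be generic over $V[G]$ for $\mathbb S=\mathbb S(\kappa,\lambda,\Theta)$. Put $W=V[G][s]$ and $\theta_i=(\Theta^+)^{M_i}$.

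**Lemma 3.1.** In $W$, the $j_i$ lift to embeddings $j_i:W\to M_i^*\supseteq M_i[G][s]$, and there are filters $C_i$, such that:

1. $M_i^*$ is closed under $\kappa$-sequences and satisfies $(2^\kappa)^+=\theta_i$;
2. $C_i$ is $M_i^*$-generic for $\mathrm{Col}(\theta_i,{<}j_i(\kappa))^{M_i^*}$, and any $\kappa$ members of $C_i$ have a lower bound in $C_i$;
3. for $k<i$, both $C_k$ and $j_k{\restriction}V_{\kappa+1}^W$ belong to $M_i^*$.

*Proof.* Fix $i$ and drop the subscript. Identify the Cohen part of $\mathbb S$ with $\mathbb A=\mathbb A_\Theta$, using a constructible bijection of the index sets. Let $a$ be its generic, and let $t$ be the $\mathbb T_\Theta$-generic.

The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$. So it computes $\mathbb S$ correctly, and $|\mathbb S|=\Theta$ there. By (∗) and the $\kappa^+$-cc of $\mathbb L*\mathbb A$, the model $M[G][s]$ is closed under $\kappa$-sequences in $W$. It satisfies $2^\kappa=\Theta$ and $\Theta^+=\theta$.

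*Step 1: the tail and the collapse.* Choose $\mathbb S$ at stage $\kappa$ of $j(\mathbb L)$. Since $j(h)(\kappa)\ge\Theta$, the rest of the iteration is $\theta^+$-closed in $M[G][s]$.

Each dense open subset of this tail has a name $j(f)(x)$ with $f:[\kappa]^{<\omega}\to V_{\kappa+1}$. There are $\kappa^+$ such functions $f$. For fixed $f$, the dense open sets named in this way form a family of size $\le\Theta$ in $M[G][s]$, so their intersection is dense. Using closure under $\kappa$-sequences, build a decreasing $\kappa^+$-sequence meeting all these intersections. It generates a generic $H$, and $j$ lifts to
$$j:V[G]\to M'=M[G][s][H].$$

The same construction over $M'$ gives a generic $C$ for $\mathrm{Col}(\theta,{<}j(\kappa))^{M'}$, generated by a decreasing $\kappa^+$-sequence.

*Step 2: the Cohen part.* The set $\{j(f)(\kappa):f\in t\}$ generates a filter $a'$ on $j(\mathbb A)$. We check that it is $M'$-generic. Let $D=j(F)(x)$ be dense open, where we may assume that all values of $F$ are dense open in $\mathbb A$. Each set
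$$D_\nu=\bigcap\{F(y):y\in[h(\nu)+1]^{<\omega}\}$$
is dense. By genericity, some $f\in t$ has $f(\nu)\in D_\nu$ for all $\nu$. Then $j(f)(\kappa)\in D$.

Now alter each $p\in a'$ on $\operatorname{dom}p\cap j[\Theta\times\kappa]$ so that it agrees with $\bigcup j[a]$. Write $p=j(F)(x)$ with $F$ taking values in $\mathbb A$. The altered coordinates lie in $j[\bigcup_y\operatorname{dom}F(y)]$, which has size $\le\kappa$. So the altered condition is in $M'$. The altered conditions form a filter $a^*\supseteq j[a]$.

To see that $a^*$ is generic, work in $M'$ and let $D$ be dense open. Any condition $p$ has an extension $p'$ such that $q\cup(p'\setminus p)\in D$ for every $q$ with the same domain as $p$. This holds because there are fewer than $j(\kappa)$ such $q$, and $j(\mathbb A)$ is $j(\kappa)$-closed. Repeat this operation $\kappa^+$ times and take the union. Every alteration of the resulting condition in at most $\kappa$ places lies in $D$. Such conditions are therefore dense, so $a'$ contains one, and $a^*$ meets $D$. Thus $j$ lifts to $V[G][a]\to M'[a^*]$.

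*Step 3: the rest of $\mathbb S$.* By (∗), $W$ is an extension of $V[G][a]$ by a $\kappa^+$-distributive forcing. The pointwise image of its generic generates a generic over $M'[a^*]$, since a dense open set $j(F)(x)$ includes $j(\bigcap_yF(y))$. This gives $j:W\to M^*$.

The extension $M'\subseteq M^*$ is by the $j(\kappa)$-closed forcing $j(\mathbb S)$. The Levy collapse is $j(\kappa)$-cc in $M^*$, so it has no new maximal antichains there. Hence $C$ remains generic. This proves 1 and 2.

*Step 4: coherence.* The model $M_{k+1}$ contains $E_k$ and is closed under $\kappa$-sequences. So it contains $j_k{\restriction}H(\Theta)$, for the original map $j_k$. It also contains an enumeration of $V_{\kappa+1}$ in type $\kappa^+$. We can therefore carry out Step 1 for $j_k$ inside $M_{k+1}[G][s]$, and we do so.

Step 2 involves no further choices. Every subset of $V_\kappa^W$ has an $\mathbb L*\mathbb A$-name in $H(\Theta)$. So $C_k$ and $j_k{\restriction}V_{\kappa+1}^W$ belong to $M_{k+1}[G][s]$.

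Since $j_k(\kappa)$ has size $\Theta$ in $M_{k+1}$, both objects have names in $j_{k+1}(V_\kappa)$. This set is included in $M_i$ for every $i\ge k+1$, which proves 3. ∎

## 4. The collapses inside the gap

If $\Theta\ge\lambda^{+\delta^+}$, let each $\mathbb Q_i$ ($i<\delta$) be trivial.

Otherwise $\Theta$ is regular, because $\operatorname{cf}\Theta>\kappa$, and there are at most $\delta$ regular cardinals in $[\lambda,\Theta]$. Write the set of these as an increasing union $\bigcup_{i<\delta}I_i$, with $|I_i|<\delta$ and $\lambda,\Theta\in I_i$. **In $V[G]$**, form the full-support product
$$\mathbb Q_i=\prod_{\mu\in I_i\setminus\{\lambda\}}\mathrm{Col}\big((\sup(I_i\cap\mu))^+,\ \mu\big).$$

In both cases let $\mathbb R=\prod_{i<\delta}\mathbb Q_i$, ordered coordinatewise by $\le$. This product is the same in $V[G]$ and in $W$. Write $r'\le^*r$ if $r'(i)\le r(i)$ for all sufficiently large $i$, and let $\mathbb B=(\mathbb R,\le^*)$.

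**Lemma 4.1.** $\mathbb R$ and $\mathbb B$ are $\lambda^+$-distributive in both $V[G]$ and $W$. Over $V[G]$, the forcing $\mathbb B$ preserves all cofinalities.

*Proof.* In $V[G]$, $\mathbb R$ is $\lambda^+$-closed and $\mathbb S$ is $\lambda$-cc, so (F1) applies. If $r'\le^*r$, then a bounded change to $r'$ makes $r'\le r$. So dense open subsets of $\mathbb B$ are dense open in $\mathbb R$, and $\mathbb B$ inherits the distributivity.

Now work in $V[G]$, in the nontrivial case. Let $\mu\in[\lambda,\Theta]$ be regular. For all large $i$ we have $\mu\in I_i$. For such $i$, the factors of $\mathbb Q_i$ with index $\le\mu$ have a product of size $\le\mu$, by GCH. The other factors are $\mu^+$-closed.

Since $\mu^\delta=\mu$, it follows that $\mathbb B$ is equivalent to the product of a $\mu^+$-distributive forcing and a forcing of size $\le\mu$. So no ordinal of cofinality $>\mu$ acquires cofinality $\le\mu$. The same holds for regular $\mu<\lambda$ by distributivity, and for regular $\mu>\Theta$ because $|\mathbb B|\le\Theta$. ∎

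The poset $\mathbb Q_i$ belongs to $M_i[G]$ and has size $\le\Theta$ there. We identify it with a copy in $M_i^*$ whose underlying set is a subset of $\mathcal P(\kappa)$.

**Lemma 4.2.** If $\Theta<\lambda^{+\delta^+}$, then over $M_i^*$ the poset $\mathbb Q_i$ forces that there are fewer than $\delta$ cardinals in $[\kappa,\theta_i]$.

*Proof.* The generic $s$ collapses the cardinals in $(\kappa^+,\lambda)$. After $\mathbb Q_i$, the only possible cardinals in $[\kappa,\theta_i]$ are $\kappa,\kappa^+,\lambda,\theta_i$, and the ordinals $\sup(I_i\cap\mu)$ and $(\sup(I_i\cap\mu))^{+V}$ for $\mu\in I_i\setminus\{\lambda\}$. ∎

## 5. Magidor forcing with collapses

In this section we work in $W$, and $V_\nu$ means $V_\nu^W$.

### Points and large sets

We define points, triples and systems by simultaneous recursion on the inaccessible cardinal involved.

A *point of index* $i<\delta$ is a tuple $w=(\kappa_w,L_w,Q_w)$. Here $\kappa_w>\delta$ is inaccessible, $L_w$ is a system of length $i$ on $\kappa_w$, and $Q_w$ is a poset on a subset of $\mathcal P(\kappa_w)$. Put $\theta_w=(2^{\kappa_w})^+$.

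An *$i$-triple* is a tuple $\tau=(w,q,d)$, where $w$ is a point of index $i$, $q\in Q_w$, and $d\in\mathrm{Col}(\theta_w,{<}\mathrm{Ord})$. We strengthen a triple by strengthening $q$ and $d$. A set $X\subseteq V_\nu$ of triples is *open in $V_\nu$* if it is closed under strengthening within $V_\nu$. The triple $\tau$ is *above* a set $e$ if $e\in V_{\kappa_w}$. Write $X^{>e}$ for the set of members of $X$ that are above $e$.

A *system of length $i\le\delta$ on $\nu$* is a sequence $\langle L(k):k<i\rangle$, where each $L(k)$ is a family of sets of $k$-triples open in $V_\nu$, such that:

* **(L1)** if $X\in L(k)$ and $e\in V_\nu$, then $X^{>e}\in L(k)$;
* **(L2)** if $k_0\le l<i$ and $X_k\in L(k)$ for $k_0\le k\le l$, then some $(w,q,d)\in X_l$ satisfies $X_k\cap V_{\kappa_w}\in L_w(k)$ for all $k\in[k_0,l)$.

We now define $u_i$ and $L(i)$ by recursion on $i<\delta$. Let
$$u_i=(\kappa,\ \langle L(k):k<i\rangle,\ \mathbb Q_i).$$
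For $q\in\mathbb Q_i$, call $X$ *$(i,q)$-large* if it is a set of $i$-triples, open in $V_\kappa$, such that
$$(u_i,q,d)\in j_i(X)\quad\text{for some }d\in C_i.$$
Let $L(i)$ be the family of sets that are $(i,q)$-large for some $q$.

**Lemma 5.1.** $L=\langle L(k):k<\delta\rangle$ is a system on $\kappa$, and each $u_i$ is a point of index $i$ in $M_i^*$.

*Proof.* (L1) holds because $j_k$ fixes $V_\kappa$ pointwise. For (L2), some $(u_l,q,d)$ lies in $j_l(X_l)$, and $j_l(X_k)\cap V_\kappa=X_k\in L_{u_l}(k)$ for $k_0\le k<l$. Now apply elementarity.

For $k<i$, the family $L(k)$ is computed from $u_k$, $C_k$ and $j_k{\restriction}V_{\kappa+1}$. By induction, $u_k\in j_k(V_\kappa)$. So Lemma 3.1 gives $L(k)\in M_i^*$, and then $u_i\in M_i^*$ by closure. Being a system on $\kappa$ is absolute to $M_i^*$, since this model contains $V_{\kappa+1}$. ∎

For $r\in\mathbb R$, call $X=\langle X_k:k<\delta\rangle$ *$r$-large* if each $X_k$ is $(k,r(k))$-large. Intersections of such sequences are taken coordinatewise. We record three properties.

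* **Monotonicity.** If $r'\le r$, then every $r$-large sequence is $r'$-large, by openness.
* **Normality.** Finite intersections of $r$-large sequences are $r$-large. If $X^e$ is $r$-large for each $e\in V_\kappa$, then so is the diagonal intersection. Its $k$-th set consists of the $k$-triples $\tau\in V_\kappa$ that lie in $X^e_k$ whenever $\tau$ is above $e$. Both statements follow by taking a lower bound of the witnesses in $C_k$.
* **Detecting $q$.** For $q\in\mathbb Q_k$, let $O(k,q)$ be the set of $k$-triples $(w,q',d)\in V_\kappa$ with $q\cap\kappa_w\in Q_w$ and $q'\le q\cap\kappa_w$. Since $j_k(q)\cap\kappa=q$, this set is $(k,q)$-large. If it has a $(k,q')$-large subset, then $q'\le q$.

### The forcing

A *lower part* is either empty or a sequence $x\in V_\kappa$ of length $i+1<\delta$, with a finite set $\operatorname{stem}(x)\subseteq i+1$ containing $i$, such that:

* if $k\in\operatorname{stem}(x)$, then $x(k)$ is a $k$-triple;
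* if $k\notin\operatorname{stem}(x)$, then $x(k)\in L_w(k)$, where $w$ is the point at the next stem index;
* if $k<l\le i$ and $k\in\operatorname{stem}(x)$, then the triple $x(l)$, or every triple in the set $x(l)$, is above $x(k)$.

Let $\operatorname{ht}(x)=\kappa_w$, where $w$ is the last point of $x$, and let $\operatorname{ht}(\emptyset)=\delta^+$. A triple is above a nonempty $x$ exactly when it is above the last triple of $x$.

Let $x^\frown X$ be the sequence of length $\delta$ that extends $x$ and has value $X_k^{>x}$ at each $k\ge\operatorname{dom}x$. Its stem is that of $x$.

A condition in $\mathbb P$ is a pair $(r,x^\frown X)$, where $r\in\mathbb R$, $x$ is a lower part, and $X$ is $r$-large. We put $(r',p')\le(r,p)$ if $r'\le^*r$, $\operatorname{stem}(p')\supseteq\operatorname{stem}(p)$, and:

* $p'(k)\le p(k)$ for $k\in\operatorname{stem}(p)$;
* $p'(k)\in p(k)$ for $k\in\operatorname{stem}(p')\setminus\operatorname{stem}(p)$;
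* $p'(k)\subseteq p(k)$ for all other $k$.

Openness makes this order transitive.

**Lemma 5.2.** For each $(r,p)\in\mathbb P$ and $l<\delta$, there is $(r,p')\le(r,p)$ with $l\in\operatorname{stem}(p')$.

*Proof.* Suppose $l\notin\operatorname{stem}(p)$, and let $[k_0,k_1)$ be the maximal interval of non-stem indices containing $l$. Apply (L2) to $\langle p(k):k_0\le k\le l\rangle$. Use the system of the point at $k_1$, or use $L$ if $k_1=\delta$. This gives $\tau=(w,q,d)\in p(l)$.

Put $p'(l)=\tau$. Put $p'(k)=p(k)\cap V_{\kappa_w}$ for $k\in[k_0,l)$, and $p'(k)=p(k)^{>\tau}$ for $k\in(l,k_1)$. Leave the other entries unchanged. ∎

The next lemma is the form of the Prikry property that we need.

**Lemma 5.3.** Let $\varphi_e$ ($e\in V_\kappa$) be sentences of the forcing language. There is a condition $(r,X)$ with empty stem that has the following property. Suppose $(r',p)\le(r,X)$ forces $\varphi_e$, a lower part $x$ is an initial segment of $p$, and $e\in V_{\operatorname{ht}(x)}$. Then $(r,x^\frown X)$ forces $\varphi_e$.

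*Proof.* We consider only pairs $(x,e)$ with $e\in V_{\operatorname{ht}(x)}$. Any triple above $x$ is then above $(x,e)$.

Say that $r$ *settles* $(x,e)$ if $(r,x^\frown Y)\Vdash\varphi_e$ for some $r$-large $Y$. This is preserved when $r$ is strengthened in $\mathbb R$. By distributivity, fix $r$ such that, for all $(x,e)$,
$$\text{if some }r'\le r\text{ settles }(x,e),\text{ then }r\text{ settles }(x,e).\tag{1}$$

Take the diagonal intersection of witnesses for all the pairs that $r$ settles, and intersect it with $\langle O(k,r(k)):k<\delta\rangle$. This gives an $r$-large $Y$ such that
$$\text{if }r\text{ settles }(x,e),\text{ then }(r,x^\frown Y)\Vdash\varphi_e;\tag{2}$$
$$\text{if }Y_k\text{ has a }(k,q)\text{-large subset, then }q\le r(k).\tag{3}$$

Suppose $r$ does not settle $(x,e)$, and let $\operatorname{dom}x\le l<\delta$. Let $\mathcal G$ be the set of lower parts $y$ such that:

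* $x$ is an initial segment of $y$, and $\operatorname{stem}(y)=\operatorname{stem}(x)\cup\{l\}$;
* $y(k)\subseteq Y_k$ for $\operatorname{dom}x\le k<l$;
* $(r,y^\frown Y)\Vdash\varphi_e$.

This set is closed under strengthening the last triple within $V_\kappa$. Let $N_l^{x,e}$ be the open set of $l$-triples $\tau\in V_\kappa$ such that no $y\in\mathcal G$ has $y(l)\le\tau$.

**Claim.** $N_l^{x,e}$ is $(l,r(l))$-large.

*Proof of the Claim.* In $M_l^*$, let $D$ be the set of $d$ such that $y(l)=(u_l,q,d)$ for some $y\in j_l(\mathcal G)$ and some $q\le r(l)$. If some $d\in C_l$ has no extension in $D$, then $(u_l,r(l),d)\in j_l(N_l^{x,e})$, as required.

Otherwise, by genericity, there is $d\in C_l\cap D$. We derive a contradiction. Let $y$ and $q_l\le r(l)$ witness $d\in D$. For $\operatorname{dom}x\le k<l$, put $Z_k=y(k)$. Then $Z_k\in L(k)$ and $Z_k\subseteq j_l(Y_k)\cap V_\kappa=Y_k$. By (3), $Z_k$ is $(k,q_k)$-large for some $q_k\le r(k)$.

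For an $l$-triple $\tau\in V_\kappa$ with point $w$, let $y_\tau$ be $x$ followed by $\langle Z_k\cap V_{\kappa_w}:\operatorname{dom}x\le k<l\rangle$ and then by $\tau$. The set $Z_l=\{\tau:y_\tau\in\mathcal G\}$ is open. The image under $j_l$ of the map $\tau\mapsto y_\tau$ sends $(u_l,q_l,d)$ to $y$. So $Z_l$ is $(l,q_l)$-large.

For all other $k$, put $Z_k=Y_k$ and $q_k=r(k)$. Then $r'=\langle q_k:k<\delta\rangle\le r$, and $Z$ is $r'$-large.

By Lemma 5.2, the conditions with $l$ in their stem are dense below $(r',x^\frown Z)$. Such a condition has some $\tau\in Z_l$ as its $l$-th entry, and it extends $(r,y_\tau{}^\frown Y)$. So it forces $\varphi_e$. Therefore $r'$ settles $(x,e)$, contradicting (1). This proves the Claim.

Where $N_l^{x,e}$ has not been defined, let it be the set of all $l$-triples in $V_\kappa$. Let $X$ be the intersection of $Y$ with the diagonal intersection of the sequences $N^{x,e}$.

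Take $(r',p)$, $x$ and $e$ as in the statement. Let $x=x_0,x_1,\dots,x_n$ list the lower parts that are initial segments of $p$ and extend $x$, in order of length. By (3), $r'(k)\le r(k)$ for all $k\ge\operatorname{dom}x_n$. Changing $r'$ on $\operatorname{dom}x_n$ gives an equivalent condition, so we may assume $r'\le r$. Then $r'$ settles $(x_n,e)$, and by (1) so does $r$.

Suppose that $r$ settles $(x_{m+1},e)$ but not $(x_m,e)$, and let $l$ be the last index of $x_{m+1}$. By (2), $x_{m+1}$ belongs to the set $\mathcal G$ defined from $x_m$, $e$ and $l$. But its last triple is in $X_l$ and is above $x_m$, so it lies in $N_l^{x_m,e}$. This is a contradiction.

By downward induction, $r$ settles $(x,e)$. Now (2) finishes the proof. ∎

## 6. Proof of Theorem A

A $\mathbb P$-generic filter $\Gamma$ over $W$ determines a point $w_i$ for each $i<\delta$, by Lemma 5.2. Put $\kappa_i=\kappa_{w_i}$.

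The sequence $\langle\kappa_i:i<\delta\rangle$ is strictly increasing. It is continuous and cofinal in $\kappa$. This follows by density, since we can remove a bounded part from any non-stem entry of a condition, as in (L1).

### Below $\kappa$

**Lemma 6.1.** Some condition with empty stem forces that no subsets of $\delta$ are added and that $\kappa$ is a strong limit cardinal of cofinality $\delta$.

*Proof.* Let
$$\Gamma_i=\{p{\restriction}(i+1):(r',p)\in\Gamma,\ i\in\operatorname{stem}(p)\}.$$
Every condition in $\Gamma$ has an extension in $\Gamma$ with $i+1$ in its stem, so $\Gamma_i\subseteq V_{\kappa_{i+1}}^W$. Call $z\subseteq\kappa_i$ *tame* if there is $Z\in W$ with $Z\subseteq V^W_{\kappa_{i+1}}\times\kappa_i$ and
$$z=\{\xi:\exists x\in\Gamma_i\ (x,\xi)\in Z\}.$$

By the maximal principle, choose names as follows. For $i<\delta$, let $\dot z_i$ name a subset of $\kappa_i$ that is not tame if such a subset exists. Let $\dot z_\delta$ name a subset of $\delta$ that is not in $W$ if such a subset exists. Apply Lemma 5.3 to the sentences $\varphi_{(i,\xi)}$ saying "$\xi\in\dot z_i$". This gives $(r,X)$. Suppose $(r,X)\in\Gamma$.

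If $x\in\Gamma_i$, then $(r,x^\frown X)\in\Gamma$. Indeed, any common extension of $(r,X)$ and a condition witnessing $x\in\Gamma_i$ extends it. Together with Lemma 5.3, this gives
$$z_i=\{\xi<\kappa_i:\exists x\in\Gamma_i\ \ (r,x^\frown X)\Vdash\xi\in\dot z_i\}.$$
So $z_i$ is tame. By the choice of $\dot z_i$, every subset of $\kappa_i$ is tame. In the same way, using $x=\emptyset$, we get $z_\delta\in W$. So no subset of $\delta$ is new, and $\delta$ remains regular.

In $W$ there are fewer than $\kappa_{i+2}$ possible sets $Z$, because $\kappa_{i+2}$ is inaccessible there. Hence $2^{|\kappa_i|}\le|\kappa_{i+2}|$ in $W[\Gamma]$, for every $i$. It follows that $\kappa$ is a strong limit cardinal. Its cofinality is $\delta$. ∎

Fix such a condition $(r,X)$. If $\Theta<\lambda^{+\delta^+}$, shrink $X$ so that every point $w$ of a triple in it satisfies:

> $Q_w$ forces that there are fewer than $\delta$ cardinals in $[\kappa_w,\theta_w]$.

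By Lemma 4.2, the result is still $r$-large. Let $\Gamma$ be generic and contain this condition. The final model is:

* $W[\Gamma]$, if $\Theta\ge\lambda^{+\delta^+}$;
* the extension of $W[\Gamma]$ by $\mathrm{Col}(\delta^+,\kappa_0)$, otherwise.

This last collapse has size $<\kappa$ and adds no subsets of $\delta$. So clause 1 holds.

For clause 5, suppose $\Theta<\lambda^{+\delta^+}$. Once $i$ and $i+1$ are in the stem, the $i$-th triple can be strengthened freely in $Q_{w_i}\times\mathrm{Col}(\theta_{w_i},{<}\kappa_{i+1})$. So $\Gamma$ adds a $W$-generic for this product, and fewer than $\delta$ cardinals remain in $[\kappa_i,\kappa_{i+1})$.

By continuity and the regularity of $\delta$, each interval $[\delta,\kappa_i)$ contains fewer than $\delta$ cardinals of the final model. Since $\kappa$ is a limit cardinal of cofinality $\delta$, we get $\kappa=\delta^{+\delta}$.

### Above $\kappa$

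The map $(r,p)\mapsto r$ is a projection from $\mathbb P$ onto $\mathbb B$. Indeed, if $r'\le^*r$, then a bounded change to $r'$ makes $r'\le r$, and then $(r',p)$ is a condition extending $(r,p)$.

Let $g$ be the induced $\mathbb B$-generic over $W$. Then $\Gamma$ is generic over $W[g]$ for
$$\mathbb P/g=\{(r,p)\in\mathbb P:r\in g\}.$$

**Lemma 6.2.** $\mathbb P/g$ is locally centered in $W[g]$.

*Proof.* Let $(r_\alpha,p_\alpha)\in\mathbb P/g$ for $\alpha<\lambda$. Since $\mathbb B$ is $\lambda^+$-distributive, $\langle r_\alpha:\alpha<\lambda\rangle$ is in $W$. For the same reason, it is dense in $\mathbb B$ to be, for every $\alpha$, either below $r_\alpha$ or incompatible with it. So some $r^*\in g$ satisfies $r^*\le^*r_\alpha$ for all $\alpha$.

By Lemma 5.2, extend $(r_\alpha,p_\alpha)$ to $(r_\alpha,x_\alpha{}^\frown X^\alpha)$, with $x_\alpha$ so long that $r^*(k)\le r_\alpha(k)$ for all $k\ge\operatorname{dom}x_\alpha$. The sets $X^\alpha_k$ for $k<\operatorname{dom}x_\alpha$ play no role, so we may take $X^\alpha$ to be $r^*$-large. Then $(r^*,x_\alpha{}^\frown X^\alpha)$ is in $\mathbb P/g$ and extends $(r_\alpha,p_\alpha)$.

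Finitely many of these conditions with the same lower part have a common extension in $\mathbb P/g$, obtained by intersecting the $X^\alpha$. There are only $\kappa$ lower parts. ∎

Both $\mathbb B$ and $\mathbb S$ belong to $V[G]$, so
$$W[g]=V[G][g][s].$$
By Lemma 4.1, $V[G][g]$ has the same cardinals and the same $\lambda$-sequences of ordinals as $V[G]$. So in $V[G][g]$ the cardinal $\lambda$ is weakly compact, $\Theta^\kappa=\Theta$, and $\mathbb S$ is still $\mathbb S(\kappa,\lambda,\Theta)$. By §2, $W[g]$ satisfies clauses 2 and 3.

The final model is obtained from $W[g]$ by $\mathbb P/g$, possibly followed by a forcing of size $<\kappa$. Both forcings are locally centered, hence $\kappa^+$-cc, and both have size $\le\Theta$. So clauses 2 and 3 persist. Corollary 2.4, applied over $V[G][g]$, gives clause 4. This proves Theorem A. ∎

## 7. The strength of the hypothesis

We use the following observation twice. Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\Theta$. Let $E$ be the derived $(\kappa,\Theta+1)$-extender, and let $\sigma:\mathrm{Ult}(V,E)\to M$ be the factor map.

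> **(∗∗)** If $x\in\operatorname{ran}\sigma$ and $M\models|\operatorname{trcl}(\{x\})|\le\Theta$, then $x\in\mathrm{Ult}(V,E)$ and $\sigma(x)=x$.

Indeed, $\Theta+1\subseteq\operatorname{ran}\sigma$, so $\operatorname{trcl}(\{x\})\subseteq\operatorname{ran}\sigma$.

**Lemma 7.1.** Suppose $\kappa$ is strong and GCH holds at and above $\kappa$. Then $\mathrm{Ext}(\kappa,\Theta,\delta)$ holds for all cardinals $\Theta>\kappa^+$ and $\delta<\kappa$.

*Proof.* By [GS], there is $\ell:\kappa\to V_\kappa$ with the following property. For every $x$ and every large $\chi$, some $j:V\to M$ with critical point $\kappa$ has $V_\chi\subseteq M$, $j(\kappa)>\chi$ and $j(\ell)(\kappa)=x$. Let $h(\nu)$ be the first coordinate of $\ell(\nu)$ when this is an ordinal, and $0$ otherwise.

Fix a bijection $b:\Theta\to H(\Theta)$. Given $\langle E_k:k<i\rangle$, choose such a $j$ for $x=(\Theta,b,\langle E_k:k<i\rangle)$, and let $E_i$ be the derived extender. By (∗∗), $x\in M_i$ and $j_i(h)(\kappa)=\Theta$. ∎

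*Proof of Theorem C.* The core model $K=L[\mathcal E]$ satisfies GCH, and it satisfies $\square_\mu$ for all $\mu$ [SZ]. Let $o(\kappa)$ be the order type of the set of total extenders on $\mathcal E$ with critical point $\kappa$. We use the following from Gitik and Mitchell [GM, Theorem 1 and §1].

* **(K1)** Suppose $\kappa$ is a singular strong limit of cofinality $\delta>\omega_1$, $2^\kappa\ge\Theta>\kappa^+$, and $\Theta$ is not the successor of a cardinal of cofinality $\le\kappa$. Then $o(\kappa)\ge\Theta+\delta$.
* **(K2)** The extenders of $\mathcal E$ do not overlap.
* **(K3)** A sound iterable mouse that agrees with $K$ up to its projectum belongs to $K$. We need this only for projectum $\lambda$.

By Specker's theorem, $\mathrm{TP}(\lambda)$ implies $\Theta\ge\lambda$.

*The cardinal $\lambda$ is weakly compact in $K$.* We follow Silver's argument for $L$. If $\lambda=(\mu^+)^K$, then $\square_\mu$ gives a special $\lambda$-tree in $K$, which has no cofinal branch in $V$. So $\lambda$ is inaccessible in $K$.

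Let $T\in K$ be a $\lambda$-tree on $\lambda$. Take a level $N\models\mathrm{ZFC}^-$ of $K$ that contains $T$ and has size $\lambda$ in $K$. In $K$, enumerate $\mathcal P(\lambda)\cap N$ as $\langle A_\xi:\xi<\lambda\rangle$. Put $A_\xi^1=A_\xi$ and $A_\xi^0=\lambda\setminus A_\xi$.

The sequences $c\in(2^{<\lambda})^K$ with $|\bigcap_{\xi\in\operatorname{dom}c}A_\xi^{c(\xi)}|=\lambda$ form a $\lambda$-tree. A cofinal branch in $V$ gives an ultrafilter on $\mathcal P(\lambda)\cap N$ in which any fewer than $\lambda$ sets have an intersection of size $\lambda$.

Its ultrapower map $\pi:N\to N'$ has critical point $\lambda$. By countable completeness, $N'$ is well-founded and iterable. A node on level $\lambda$ of $\pi(T)$ gives a cofinal branch of $T$ in $N'$. This branch lies in a level of $N'$ that projects to $\lambda$ and agrees with $K$ below $\lambda$. By (K3), the branch is in $K$.

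*$\mathrm{Ext}(\kappa,\Theta,\delta)$ holds in $K$.* Work in $K$. By (K1), for each $i<\delta$ there is a $(\Theta+i)$-th total extender $F_i$ on $\mathcal E$ with critical point $\kappa$. Its index is above $\Theta$. Let $E_i$ be the $(\kappa,\Theta+1)$-extender derived from its ultrapower map.

The model $\mathrm{Ult}(K,F_i)$ agrees with $K$ below the index of $F_i$. So it contains $H(\Theta)$, which has size $\Theta$ there. The sequences $\langle F_k:k<i\rangle$ and $\langle E_k:k<i\rangle$ are definable there from its extender sequence and $\kappa,\Theta,i$. By (∗∗), $M_i=\mathrm{Ult}(K,E_i)$ contains $\langle E_k:k<i\rangle$ and a bijection from $\Theta$ onto $H(\Theta)$.

The cardinal $\kappa$ is a limit of measurables. Let $h(\nu)$ be the least measurable above $\nu$. A measurable of $M_i$ in $(\kappa,\Theta)$ would be measurable in $K$, because $H(\Theta)\subseteq M_i$. It would then be overlapped by $F_0$, contrary to (K2). So $j_i(h)(\kappa)\ge\Theta$. ∎

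Here is a concrete family of equiconsistencies that results.

**Corollary 7.2.** Fix natural numbers $n\ge2$ and $m$, and let $\beta$ be $m$ or $\omega+2+m$. The following are equiconsistent over ZFC.

1. $\aleph_{\omega_n}$ is strong limit, $2^{\aleph_{\omega_n}}=\aleph_{\omega_n+2+\beta}$, and $\mathrm{TP}(\aleph_{\omega_n+2})$ holds.
2. GCH holds, and there are $\kappa<\lambda$ with $\lambda$ weakly compact and $\mathrm{Ext}(\kappa,\lambda^{+\beta},\omega_n)$.

*Proof.* Theorem A gives a model of 1 from a model of 2.

Conversely, assume 1. If the sharp for a strong cardinal exists, then some inner model of GCH has a strong cardinal with a weakly compact above it, and Lemma 7.1 applies there. Otherwise Theorem C applies. The last part of its proof uses only that $\Theta\geq\lambda$ is regular in $K$ and that $o(\kappa)\ge\Theta+\delta$. So it also applies to the possibly smaller cardinals $(\lambda^{+\beta})^K$ and $\omega_n^K$, and $K$ satisfies 2. ∎
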